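# The Boundary of the Adiabatically Divergent Chaotic Layer in an ac-Driven Pendulum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the chaotic layer of a pendulum driven by a slow ac force widens without bound as the frequency decreases, and we locate its boundary. The adiabatic formula for the maximum energy in the layer turns out to omit a term which *itself diverges*. We find this term explicitly, down to a constant set by the break-up threshold of the standard map. Spatial drift and non-sinusoidal forces are also discussed.

---

A time-periodic perturbation turns the separatrix of a one-dimensional Hamiltonian system into a chaotic layer, bounded by the nearest surviving invariant curves. Soskin, Yevtushenko and Mannella [1] (see also [2]) discovered that, in a spatially periodic potential driven by an ac force, the maximum energy in this layer diverges as the frequency goes to zero. They identified the boundary with the adiabatic trajectory that just touches the separatrix, and checked the resulting formula in simulations. That argument neither excludes invariant curves inside this trajectory nor says how far outside it the first one lies. In this Letter we answer both questions for the pendulum. The leading terms of [1] are proved, and a further divergent term is obtained.

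We first describe the relation to other work. The leading-order width for general waveforms was derived by adiabatic methods in [3,4]. The homoclinic tangle in the region swept by a slowly pulsating separatrix was studied in [5]. The jump of the adiabatic invariant at a separatrix crossing was found in [6,7] by summing over successive turns; we borrow this method for orbits which only graze the separatrix. Locating a boundary by a local reduction to the standard map is Chirikov's idea [8], developed rigorously for near-integrable maps in [9]. There one iteration is one turn along the separatrix, whereas here it will contain about $h/\omega^2$ turns. Further estimates for slow perturbations appear in [10], and computer-assisted results at fixed parameters in [11]. We know of no earlier proof of the formula of [1], and of no derivation of the correction below.

The model is that of [1], with unit eigenfrequency and the time origin shifted by half a period:

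$$\dot q=p,\qquad \dot p=-\sin q+f(t),\qquad f(t)=h\sin\omega t. \tag{1}$$

We consider the limit

$$\omega\to0,\qquad h\le h_0<1,\qquad \Lambda\equiv hL\to\infty,\qquad L\equiv\ln(1/\omega). \tag{2}$$

It includes $\omega\to0$ at any fixed $h\in(0,1)$.

An *invariant circle* is a closed curve which goes around the phase cylinder and is invariant under the stroboscopic map. System (1) has a periodic orbit $\gamma$ near the top of the barrier, constructed below. The *layer* is the region between the nearest invariant circles $\Gamma_+$ and $\Gamma_-$ above and below $\gamma$. Let $E_{\max}$ be the maximum of $E=p^2/2-\cos q$ over the layer and over time.

The answer involves the standard map

$$Y_+=Y+K\sin\theta,\qquad \theta_+=\theta+Y_+ . \tag{3}$$

Let $K_+$ be the supremum of those $K$ for which (3) has an invariant circle. Let $K_-$ be the supremum of those for which it has an analytic circle, with motion analytically conjugate to a Diophantine rotation. The computer-assisted theorems of [12,13] give

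$$0.9716\le K_-\le K_+\le 63/64. \tag{4}$$

Conjecturally, both equal Greene's constant $0.971635\ldots$ [14].

**Theorem.** *In the limit (2) the circles $\Gamma_\pm$ exist, and*

$$E_{\max}=\frac12\left(\frac{2h}{\omega}+\frac4\pi\right)^2+\left(\frac{\Lambda X}{2\pi}\right)^2,\qquad X=\ln\Lambda+\ln\ln\Lambda+\ln\frac2K, \tag{5}$$

*where $K_--o(1)\le K\le K_++o(1)$. The area of the layer divided by $2\pi$ is*

$$\frac{2h}{\omega}+\frac8\pi+\frac{h\omega L^2}{4\pi^2}\,[X+o(1)]^2 . \tag{6}$$

Equation (16) of [1] equals the first term of (5) up to $o(1)$. At fixed $h$, its error therefore grows like $(h/2\pi)^2\ln^2(1/\omega)\,[\ln\ln(1/\omega)]^2$. By (4), the constant $\ln(2/K)$ eventually lies between $0.708$ and $0.722$.

Besides (4), we use two classical results.

*Birkhoff's theorems* [15] apply to area-preserving finite compositions of positive twist maps, such as (3) and the stroboscopic map of (1). Every invariant circle is a graph over the angle. If none lies between two given circles, some orbit goes from any neighbourhood of one to any neighbourhood of the other. If there is none at all, there are orbit segments from arbitrarily low to arbitrarily high momentum.

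*The KAM theorem* [12,16] implies that a circle of the kind defining $K_-$ survives every exact symplectic perturbation that is small enough in a fixed complex neighbourhood.

The mechanism is easy to describe heuristically. An orbit whose adiabatic invariant exceeds the touching value by $J$ approaches the separatrix once per period, when the force changes sign. A turn then lasts about $L$. The orbit would meet the separatrix at the imaginary time $i\beta L$, where $J\approx h\omega L^2\beta^2/2$, so $J$ receives a kick of order $h\omega L\,\beta e^{-2\pi\beta}$. The long flight that follows converts this kick into a phase shift $2\pi/\omega$ times larger. Circles should survive once that shift falls below a number of order one.

We now give the proof, in seven steps. Put

$$\mu=h\omega,\qquad \ell=\ln L,\qquad \Theta=\pi/\omega,\qquad A(t)=\int_0^tf\,dt',\qquad w=E-1 .$$

Note that $\mu\le\omega\le\mu L$. Positive constants $C,c$ are independent of $h$ and $\omega$, and $\asymp$ means equality up to such factors. The symmetry $(t,q,p)\to(-t,-q,p)$ of (1) is called the *reversal*.

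**(i)** We begin with general properties of the circles. Write $\gamma=-\pi+\xi$, where

$$\xi(t)=-\tfrac12\int e^{-|t-t'|}\,(f+\sin\xi-\xi)(t')\,dt' .$$

The right side is a contraction of the ball $\sup|\xi|\le\arcsin h$. By uniqueness, its fixed point is odd and satisfies $\xi(t+\Theta)=-\xi(t)$. Comparison with its time translates gives $|\dot\xi|\le C\mu$.

At each time an invariant circle is a graph $p=u(q,t)$. The distance $\delta$ in $q$ between two of its orbits therefore stays positive, and $\ddot\delta\le\delta$. Hence $(\dot\delta+\delta)e^{-t}$ is non-increasing. If it became negative, so eventually would $\delta$. Together with the same argument in backward time, this gives $|\dot\delta|\le\delta$. Thus $u$ is 1-Lipschitz in $q$.

The mean of $u$ over $q$ is $\text{const}+A(t)$, which varies by $2h/\omega\to\infty$. So no invariant circle contains $\gamma$. Step (vii) provides a circle above $\gamma$. The infimum of all such graphs is then again an invariant circle above $\gamma$, and this is $\Gamma_+$. Its image under $(t,q,p)\to(t+\Theta,-q,-p)$ is $\Gamma_-$.

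We shall need one point of $\Gamma_+$, satisfying

$$q=0,\qquad p>0,\qquad t=L/2+O(1),\qquad w\ge\pi\mu L/2-C\mu . \tag{7}$$

Let $y=q-\gamma$. There are constants $y_0,\lambda>0$ such that $\ddot y\ge\lambda^2y$ for $0\le y\le y_0$. An orbit of $\Gamma_+$ leaves $y=0$ with $\dot y>0$, so $\dot y\ge\lambda y$ until it reaches $y_0$. The arrival time depends continuously on the departure time and shifts by a period with it. We may therefore choose an orbit arriving at $t=L/2$. Before arrival it has $y\le y_0e^{-\lambda(L/2-t)}$.

At the later of its departure time and $t=-L^2$, this orbit has $w\ge-1-\cos q\ge-C\mu^2L^4$. Integrating $\dot w=f(\dot y+\dot\xi)$ by parts gives $w\ge y_0\mu L/2-C\mu$ at $t=L/2$. The remaining path to $q=0$ takes a time $O(1)$ and adds $(\pi-y_0)\mu L/2+O(\mu)$. This proves (7).

**(ii)** For rotating orbits we take $q$ as the independent variable:

$$\frac{dt}{dq}=\frac1{P(w,q)},\qquad \frac{dw}{dq}=f(t),\qquad P=\sqrt{2(w+1+\cos q)} . \tag{8}$$

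We keep $q$ real but let $t,w$ be complex. A *turn* is the map from $q=0$ to $q=2\pi$.

The unperturbed action is $I(w)=(2\pi)^{-1}\int_0^{2\pi}P\,dq$, with $I(0)=4/\pi$, and the period is $T=2\pi I'$. For small $w$, $T=\ln(32/w)+O(w\ln w)$. For large $w$, $T=2\pi(2w)^{-1/2}(1+O(1/w))$. Define

$$J=I(w)-\frac4\pi-A(t),\qquad \psi(t)=\int_0^t\frac{dt'}{T_0(t')}, \tag{9}$$

where $T_0(t)$ is the value of $T$ on the curve $J=0$. This curve is the boundary proposed in [1], and $\psi$ counts turns along it. For $1\le t\le L^{22}$ we have $T_0=L+O(\ell)$.

For an integer $k$, *gate $k$* is the chart $(s,J)$, with $s=\psi(t)-k$, on the section $q\in2\pi\mathbb Z$. Each turn is regarded as a map from one gate to the next. The reversal acts as $(k,s,J)\to(-k,-s,J)$. We single out the gates

$$k_0=\lfloor L^{1/4}\rfloor,\qquad k_1=\lfloor L^{20}\rfloor,\qquad k_2=\lfloor\psi(\Theta)\rfloor .$$

**(iii)** Consider one turn at a gate $k_0\le k\le k_2$. Define $\rho$ by $\psi(\rho)=k$, and let $\bar w,\bar T$ be the values of $w,T$ at $t=\rho$, $J=0$. Put

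$$\eta=\bar T/\rho\le C/k_0,\qquad m=\min(1,\bar T).$$

Since $\bar w\bar T\asymp A(\rho)\asymp\mu\rho^2$, we have $\mu\rho/\bar w\asymp\eta$. With suprema over $|w-\bar w|\le\bar w/2$, direct integration gives

$$\int_0^{2\pi}\sup|P^{-1}|\,dq\le C\bar T,\qquad \int_0^{2\pi}\sup|\partial_w^nP^{-1}|\,dq\le Cm\,\bar w^{-n}\quad(n=1,2). \tag{10}$$

Consequently, for $|t-\rho|\le c\rho$ and $|J|\le c\mu\rho^2$, the functions $w(t,J)$, $T_0$ and $\psi$ are holomorphic, and $\psi$ is one-to-one. In this domain

$$|f|\le C\mu\rho,\qquad |f'|\le C\mu,\qquad |f''|\le C\mu\omega^2\rho .$$

A turn changes $t$ by $O(\bar T)$ and $w$ by $O(\mu\rho)$. We claim that, if also $|J|\le C\mu\min(L^{10},\rho\bar T/m)$, then

$$\Delta J=O(\mu L\eta),\qquad \Delta\psi=1-\frac{J\,\Delta t}{2\pi}+O(\eta). \tag{11}$$

To see this, note that (8) gives

$$2\pi\Delta J=\int_0^{2\pi}f(t)\,\chi(w,q)\,dq,\qquad \chi=T(w)-2\pi/P .$$

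At fixed $w$, $\chi$ has zero mean and is even about $q=\pi$. Expand $f\chi$ to second order about the values of $t,w$ at $q=\pi$. The zeroth-order term integrates to zero.

In the linear terms only the even parts of the deviations of $t$ and $w$ survive. By (8) and (10), these are $O(\eta)$ and $O(\mu\bar T)$ respectively. Each linear term thus contributes $O(\mu\bar T\eta)$.

The three quadratic terms are bounded by constants times

$$\mu\omega^2\rho\bar T^3,\qquad \mu\bar T\cdot\mu\rho/\bar w,\qquad \mu\rho\,(\mu\rho/\bar w)^2 .$$

All are $O(\mu\bar T\eta)$, because $\omega^2\rho^2\bar T\le C$. Indeed, either $\bar T\le C$, or $\mu\rho^2\le C$ and the product is $O(\omega L^2)$. Since $\bar T\le CL$, the first estimate in (11) follows.

Next, (10) gives $\Delta t=T(w)(1+O(\eta))$, so $\Delta\psi=T(w)/T_0(t)+O(\eta)$. The two asymptotic forms of $T$ give

$$\frac{d\ln T}{dI}=-\frac{T}{2\pi}+O\!\left(\frac m{\mu\rho^2}\right).$$

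Integrating over an action interval of length $J$, and using the assumed bound on $J$, yields the second estimate.

**(iv)** We sum (11) over large complex domains, and then sharpen the sums by Cauchy's estimate.

Start at gate $k_0$ with $|s|\le L^{1/5}$ and $|J|\le\mu L^{11/5}$. Up to gate $k_1$ we have $\sum\eta\asymp\int d\rho/\rho=O(\ell)$. By induction the orbit stays in the domain of (11), and the total changes of $s$ and $J$ are $O(\ell)$ and $O(\mu L\ell)$.

These changes are holomorphic in the initial point. On the smaller domain $|s|\le\ell^3$, $|J|\le\mu L^2\ell^3$, their variation is reduced by a factor $O(\ell^3L^{-1/5})$. The map from gate $k_0$ to gate $k_1$ is therefore

$$(s,J)\mapsto\big(s+a+O(L^{-1/6}),\ J+d_1+O(\mu L^{5/6})\big), \tag{12}$$

with real constants $a=O(\ell)$ and $d_1=O(\mu L\ell)$.

Now start at gate $k_1$ with $|s|\le L^{10}$ and $|J|\le\mu L^{10}$. Here $\sum\eta=O(L)$ and $\sum\Delta t=\Theta+O(L^{22})$. By induction $s$ remains $O(L^{10})$, so (11) applies throughout. The image at gate $k_2$ is

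$$\big(s-J/2\omega+O(L^2),\ J+O(\mu L^2)\big).$$

On $|s|\le L^3$, $|J|\le\mu L^3$, Cauchy's estimate makes the two error terms constant to within $O(L^{-5})$ and $O(\mu L^{-5})$.

Suppose in addition that $\operatorname{Im}s$ and $\operatorname{Im}J/\omega$ are bounded. We pass from gate $k_2$ to the time $\Theta$ along a segment in $q$ of length $O(L^3)$ and bounded imaginary part. There $p\approx2h/\omega$, the motion is uniform to relative accuracy $O(\omega^{1/2})$, and $J$ changes by $o(\omega)$. So the point $(s,J)$ of gate $k_1$ arrives at $t=\Theta$ with

$$q=-2\pi s+\pi J/\omega+\alpha+o(1),\qquad \hat J=J+d+o(\omega). \tag{13}$$

Here $\hat J$ is the final value of $J$, and $\alpha=O(L^2)$, $d=O(\mu L^2)$ are real constants.

The holomorphic maps (12) and (13) are close to affine maps, so their inverses obey corresponding estimates on slightly smaller domains. Conjugating the inverses by the reversal gives the passage from $t=-\Theta$ to gate $-k_1$, and on to gate $-k_0$.

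**(v)** It remains to follow the grazing passage from gate $-k_0$ to gate $k_0$. Take a turn whose values at $q=\pi$ satisfy

$$|t_*|\le L^2,\qquad \operatorname{Re}w_*>0,\qquad \mu\le|w_*|\le\mu L^2 .$$

With $x=q-\pi$, we have $|w-w_*|\le C\mu L^2|x|$, whereas $|w_*+1-\cos x|\ge c\mu^{1/2}|x|$. Replacing $w$ by $w_*$ in $P$ thus causes a relative error $O(\mu^{1/2}L^2)$. Integrating (8), by parts in the case of $w$, gives the end values

$$t_\pm=t_*\pm\tfrac12\ln(32/w_*)+O(\omega^{1/3}),\qquad w_\pm=w_*\pm\pi\mu t_\pm-C_0\mu+O(\mu\omega^{1/3}),$$

where $C_0=\int_0^\pi x\,dx/(2\sin(x/2))$.

Put $t=L\tau$ and $w=\pi\mu Lv-C_0\mu$. Up to $O(\omega^{1/3})$, a turn becomes the separatrix map (cf. [8])

$$z=v+\tau,\qquad \tau_+=\tau+\Sigma'(z),\qquad v_+=z+\tau_+, \tag{14}$$

where

$$\Sigma(v)=v+\frac vL\left(1-\ln\frac{\pi\Lambda v}{32}\right).$$

Let $j=\Sigma(v)-\tau^2$. At gates $\pm k_0$, the small-$w$ expansion of $I$ gives

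$$\frac{2J}{\mu L^2}=j-\frac{C_0}{\pi L}+O(\ell/L^2).$$

In (14) we have $\tau_++\tau=v_+-v$ and $\tau_+-\tau=\Sigma'(z)$. Therefore

$$j_+-j=-\frac1L\int_v^{v_+}\ln\frac yz\,dy . \tag{15}$$

If $\Sigma'$ is replaced by 1, the solutions of (14) are

$$\tau_n=s+n,\qquad v_n=\tau_n^2+b+\tfrac14,\qquad z_n=(\sigma+n)^2+b,\qquad \sigma=s+\tfrac12 . \tag{16}$$

Given $(s,J)$ at gate $-k_0$, set $b=2J/(\mu L^2)-1/4$ and assume

$$|\sigma|\le C\ell,\qquad |b|\le C\ell^2,\qquad \operatorname{Re}[(\sigma+n)^2+b]\ge c\quad\text{for all }n\in\mathbb Z . \tag{17}$$

Then $\Sigma'=1+O(\ell/L)$ along the orbit. By induction over the $2k_0$ turns, the true $\tau$ differs from (16) by $O(k_0\ell/L)$, and the true $v,z$ by $O(k_0^2\ell/L)$. The initial data obey the same bounds. The induction also applies to an orbit started near $t=0$ and followed forward, with (17) needed only for the turns actually made.

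The integral in (15) has Lipschitz constant $O(\ell)$ in $v,v_+,z$. Substituting (16) into it therefore changes its sum by $O(k_0^3\ell^2/L)=O(L^{-1/4}\ell^2)$. We are led to the series

$$g(\sigma,b)=\lim_{N\to\infty}\sum_{n=-N}^{N-1}r(\sigma+n),\qquad r(\nu)=-\int_{1/2-\nu}^{1/2+\nu}\ln\left(1+\frac y{\nu^2+b}\right)dy . \tag{18}$$

The function $r$ is odd. Let $Q=|\nu|^2+|b|$. When $Q$ is large and $|\nu^2+b|\ge cQ$, expanding the logarithm gives $r=O(Q^{-1/2})$, and hence $r'=O(1/Q)$.

Pairing the terms $n$ and $-n-1$ now shows that (18) converges, with a tail $O(\ell/k_0)$ beyond $N=k_0$. It also shows that $g\to0$ as $b\to+\infty$. On domains (17), $g$ and its first derivatives are bounded by powers of $\ell$. So the passage changes $s$ by $O(L^{-1/6})$ and $J$ by $\frac12\mu L\,[g+O(L^{-1/6})]$.

The series can be summed. We have

$$\partial_br=\frac{2\nu}{\nu^2+b}-\ln\frac{v_{n+1}}{v_n},\qquad \nu=\sigma+n .$$

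The logarithms telescope to zero. The first terms sum to $\pi\cot\pi(\sigma+i\beta)+\pi\cot\pi(\sigma-i\beta)$, where $\beta=\sqrt b$. Integrating in $b$ from infinity,

$$g=-\int_b^\infty\frac{2\pi\sin2\pi\sigma\ db'}{\cosh2\pi\sqrt{b'}-\cos2\pi\sigma}=-\frac2\pi\sum_{n\ge1}\frac{1+2\pi n\beta}{n^2}\,e^{-2\pi n\beta}\sin2\pi n\sigma . \tag{19}$$

The last form holds for $|\operatorname{Im}\sigma|<\operatorname{Re}\beta$.

Compose this passage with (12) and its mirror image. The constants $\pm d_1$ cancel. From gate $-k_1$ to gate $k_1$ we obtain

$$(s,J)\mapsto\big(s+2a+O(L^{-1/7}),\ J+D\big),\qquad D=\tfrac12\mu L\,[\,g(\sigma,b)+O(L^{-1/7})\,]. \tag{20}$$

From now on $\sigma=s+a+1/2$, with $s$ taken at gate $-k_1$. Equation (20) holds on domains (17).

**(vi)** Let $\beta$ be real, with $\beta\to\infty$ and $\beta\le\ell$, and put $J_\beta=\frac12\mu L^2(\beta^2+\frac14)$. For real $\sigma$, the error in (20) may now exceed the main term. We reduce it using periodicity in a wide strip, a device familiar from the theory of separatrix splitting [17].

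Condition (17) holds, with a margin, for

$$|b-\beta^2|\le1,\qquad |\operatorname{Re}\sigma|\le3,\qquad |\operatorname{Im}\sigma|\le\beta-1 .$$

There the remainder $R=D-\frac12\mu Lg$ is holomorphic and $O(\mu L^{6/7})$.

The map (20) is an iterate of a single turn, so it commutes with that turn. By (11), at gates $\pm k_1$ a turn changes $\psi$ by $1+O(L^{-20})$ and $J$ by $O(\mu L^{-19})$. Cauchy's estimate gives $\partial_sD=O(\mu L^2)$ and $\partial_JD=O(1)$. Since $g$ is periodic, it follows that

$$R(\sigma+1,J)-R(\sigma,J)=O(\mu L^{-18}).$$

For $|\operatorname{Re}\sigma|\le1$ and bounded $\operatorname{Im}\sigma$, write

$$R(\sigma,J)=\frac1{2i}\oint R(\zeta,J)\cot\pi(\zeta-\sigma)\,d\zeta .$$

The contour is the rectangle with sides $\operatorname{Re}(\zeta-\sigma)=\pm\frac12$ and $\operatorname{Im}\zeta=\pm(\beta-1)$. The vertical sides cancel to $O(\mu L^{-17})$. On the horizontal sides the cotangent equals $\mp i+O(e^{-2\pi\beta})$. As $e^{-2\pi\beta}\ge L^{-7}$, we get

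$$R=R_0(J)+O(\mu L^{6/7}e^{-2\pi\beta}),$$

where $R_0$ is holomorphic and $O(\mu L^{6/7})$.

To find $R_0$, take an orbit through $q=0$ at $t=0$. By (v), (12) and continuity, its energy can be chosen so that $J=J_\beta$ at gate $k_1$. This orbit is symmetric under the reversal, so it has $D=0$. It also has $\sigma=\frac12+O(L^{-1/6})$. By (19), $R_0(J_\beta)=O(\mu L^{6/7}e^{-2\pi\beta})$. For $|J-J_\beta|\le C\omega$, Cauchy's estimate shows that $R_0$ varies by $O(\omega L^{-8/7})$.

Set $Y=2\pi(J-J_\beta)/\omega$ and $\theta=-2\pi\sigma$. Equations (19) and (20) then give

$$Y_+=Y+K(\beta)\,[\sin\theta+o(1)]+o(1),\qquad K(\beta)=2\Lambda(1+2\pi\beta)\,e^{-2\pi\beta}, \tag{21}$$

uniformly for bounded complex $Y$ and bounded $\operatorname{Im}\theta$.

At $t=\pm\Theta$, define $Y$ with $\hat J-d$ in place of $J$. By (13), each of the two long flights is, up to $o(1)$, a shear which adds $Y/2$ and a constant to the angle. We may replace $q$ there by the angle conjugate to $I$, which differs from $q$ by $o(1)$. In these coordinates the stroboscopic map is exact symplectic, because $f$ has zero mean.

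Now conjugate by the first shear, and absorb the constants modulo $2\pi$ by a bounded shift of $Y$. We conclude:

*If $K(\beta)\to K<\infty$, the stroboscopic map converges in these coordinates to the standard map (3), uniformly on every fixed complex neighbourhood of a bounded annulus.*

**(vii)** We can now locate $\Gamma_+$. Take any $K_0>0$ at which (3) has a circle of the kind defining $K_-$, and solve $K(\beta_0)=K_0$. Since $\Lambda\to\infty$, we have $\beta_0\to\infty$, and eventually $\beta_0\le\ell/2$. By (vi) and the KAM theorem, (1) has an invariant circle with $\hat J=d+J_{\beta_0}+O(\omega)$. It lies above $\gamma$. So $\Gamma_+$ exists and lies on or below it.

For the opposite bound, take the orbit which starts at the time and position (7) with $w=\pi\mu L/2-C\mu$. It never rises above $\Gamma_+$. It follows (16) with $s=\frac12$, $b=0$, $n\ge0$. By (12) and (13), it reaches $t=\Theta$ with $\hat J=d+\frac12\mu L^2(\frac14+o(1))$. Hence $\Gamma_+$ has a point at $t=\Theta$ with $p>0$ and

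$$\hat J=d+\tfrac12\mu L^2\left(b_*+\tfrac14\right),\qquad -o(1)\le b_*\le\beta_0^2+o(1). \tag{22}$$

The whole circle lies within $O(\omega)$ of this value of $\hat J$. Indeed, take two of its points with $p>0$, $|\hat J|\le\mu L^{5/2}$ and $0<q'-q<2\pi$, and follow them back to gate $k_1$. Their orbits interlace, since $\Gamma_+$ is a graph at all times. So $|s-s'|\le1+o(1)$, and (13) forces $|\hat J-\hat J'|\le C\omega$. Connectedness extends this bound from the point (22) to all of $\Gamma_+$.

Every orbit of $\Gamma_+$ that obeys (20) must therefore have $D=O(\omega)$. By continuity, one such orbit has $\sigma=\frac14$, and (17) holds for it by (22).

Suppose that $b_*$ stays bounded along a subsequence. The integral in (19) gives $g(\frac14,b_*)\le-c$, so $|D|\ge c\mu L=c\Lambda\omega$. This is impossible. Thus $\beta_*=\sqrt{b_*}\to\infty$, and (21) shows that $K(\beta_*)$ is bounded.

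Suppose next that $K(\beta_*)\to K>K_+$ along a subsequence. By Birkhoff's theorem, (3) has a finite orbit segment from $Y<-M$ to $Y>M$, for any fixed $M$. By (vi), so eventually does the stroboscopic map. For large $M$ this segment would cross $\Gamma_+$, which is again impossible.

Finally, (22) gives $K(\beta_*)\ge K_0-o(1)$, and $K_0$ may be taken arbitrarily close to $K_-$. Therefore

$$K_--o(1)\le K(\beta_*)\le K_++o(1),\qquad 2\pi\beta_*=\ln\Lambda+\ln\ln\Lambda+\ln\frac2{K(\beta_*)}+o(1).$$

All orbits of $\Gamma_+$ have now been followed through a full period with $p>0$. Since $\dot E=fp$, their energy peaks at $t=\Theta$, where

$$I=\frac{2h}\omega+\frac4\pi+\tfrac12\mu L^2\big(\beta_*^2+O(1)\big),\qquad E=\tfrac12I^2+O(I^{-2}).$$

By symmetry $\Gamma_-$ has the same maximum energy, and interior points cannot exceed it. Thus

$$E_{\max}=\tfrac12\left(\frac{2h}\omega+\frac4\pi\right)^2+\Lambda^2\big(\beta_*^2+O(1)\big),$$

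which is (5). At $t=\Theta$ the mean momenta on $\Gamma_+$ and $\Gamma_-$ are $I$ and $2h/\omega-I$, up to $O(\omega)$. Their difference is (6). This completes the proof. ∎

We turn to transport. By Birkhoff's theorem, some orbits cross the entire layer, so the width (6) is actually traversed. By (13) and (20), an orbit on $\Gamma_+$ makes $2\psi(\Theta)+O(L^3)$ turns per period. Since $2\pi/T=I+O(I^{-3})$, its mean velocity is

$$V=\frac h\omega+\frac4\pi+O\big(\sqrt{\omega/h}\big).$$

No orbit in the layer drifts faster, because its velocity lies between the two boundary graphs. The Poincaré–Birkhoff theorem gives periodic orbits in the layer with every mean velocity in $(-V,V)$ that is a rational multiple of $\omega$.

The result extends to $f=h\phi(\omega t)$, where $\phi$ is a fixed odd, analytic, $2\pi$-periodic function with $0<\phi\le1$ on $(0,\pi)$ and simple zeros. The estimates for $\Gamma_+$ used only the oddness of $f$, the bounds in (iii), and its expansion at $t=0$. They hold unchanged with $\mu=f'(0)$, with $\Lambda=\mu L/\omega$, and with $2h/\omega$ replaced by the impulse $A(\Theta)$. Applying them to $-f(t+\Theta)$ treats $\Gamma_-$. Taking $\mu$ to be the larger of the slopes $|f'|$ at the two zeros, we obtain

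$$E_{\max}=\frac12\left(A(\Theta)+\frac4\pi\right)^2+\frac{A(\Theta)\,\mu L^2X^2}{8\pi^2},$$

with $X$ as in (5). The leading terms depend only on the impulse, as found in [4]. The new divergent term also depends on how steeply the force changes sign.

These results are asymptotic. For small $h$, the condition $\Lambda\gg1$ requires extremely low frequencies, so (5) does not conflict with the simulations at $h=0.01$ in [1]. We have not treated bounded $\Lambda$, and we make no claim about ergodicity of the layer or its diffusion constant.

In summary, the adiabatic divergence of the chaotic layer is proved for the pendulum, together with a further divergent term in its maximum energy. The boundary lies where the kick received in grazing the separatrix, amplified by the long flight, reaches the critical strength of the standard map.

---

[1] S. M. Soskin, O. M. Yevtushenko, and R. Mannella, Phys. Rev. Lett. **95**, 224101 (2005); arXiv:nlin/0408022.

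[2] S. M. Soskin, R. Mannella, and O. M. Yevtushenko, Commun. Nonlinear Sci. Numer. Simul. **15**, 16 (2010).

[3] X. Leoncini, A. Neishtadt, and A. Vasiliev, Phys. Rev. E **79**, 026213 (2009).

[4] R. Chacón, M. Yu. Uleysky, and D. V. Makarov, EPL **90**, 40003 (2010).

[5] Y. Elskens and D. F. Escande, Nonlinearity **4**, 615 (1991).

[6] J. L. Tennyson, J. R. Cary, and D. F. Escande, Phys. Rev. Lett. **56**, 2117 (1986).

[7] A. I. Neishtadt, Sov. J. Plasma Phys. **12**, 568 (1986).

[8] B. V. Chirikov, Phys. Rep. **52**, 263 (1979).

[9] D. Treschev, Physica D **116**, 21 (1998).

[10] I. I. Shevchenko, Phys. Lett. A **372**, 808 (2008).

[11] M. J. Capiński, S. Llavayol, and A. Passeggi, arXiv:2611.29608.

[12] J.-Ll. Figueras, A. Haro, and A. Luque, Found. Comput. Math. **17**, 1123 (2017).

[13] R. S. MacKay and I. C. Percival, Commun. Math. Phys. **98**, 469 (1985).

[14] J. M. Greene, J. Math. Phys. **20**, 1183 (1979).

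[15] M. R. Herman, Astérisque **103–104** (1983), Ch. I; J. N. Mather, Ergodic Theory Dynam. Systems **4**, 301 (1984); J. Amer. Math. Soc. **4**, 207 (1991).

[16] R. de la Llave, A. González, À. Jorba, and J. Villanueva, Nonlinearity **18**, 855 (2005).

[17] V. G. Gelfreich and V. F. Lazutkin, Russian Math. Surveys **56**, 499 (2001).
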